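\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{\bf Cracks with impedance: the regularity threshold and the optimal rate of stability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the determination of a crack with unknown impedance in an $n$-dimensional conductor, $n\ge3$, from boundary data with error $\eps$. For cracks of class $C^s$, logarithmic stability holds if and only if $s\ge1$, where $s=1$ stands for Lipschitz regularity. For Lipschitz cracks the exponent is explicit and the estimate is independent of the size of the impedance. For $s>1$ we obtain the optimal rate $|\log\eps|^{-s}$, and finitely many measurements on any open part of the boundary suffice to attain it. For $s<1$ the rate is at best doubly logarithmic, even with the whole Dirichlet-to-Neumann map.
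\end{abstract}

{\small{\bf Keywords}: inverse crack problem, Robin condition, optimal stability, finitely many measurements.}

{\small{\bf Mathematics Subject Classification}: 35R30, 35R25, 31B20.}

\section{Introduction}

Let a homogeneous conductor $\Omega\subset\R^n$ contain a crack $\Sigma$, that is, a compact hypersurface with boundary. A voltage $f$ applied on $\partial\Omega$ produces the potential $u$ which solves
\begin{equation}\label{P}
\left\{\begin{array}{ll}
\Delta u=0&\text{in }\Omega\setminus\Sigma,\\
\partial_{\nu^\pm}u^\pm=\gamma^\pm u^\pm&\text{on the two faces of }\Sigma,\\
u=f&\text{on }\partial\Omega.
\end{array}\right.
\end{equation}
The normals $\nu^\pm$ point from the crack into the conductor, and the impedances $\gamma^\pm\ge0$ are unknown. One wants to recover $\Sigma$ from the Dirichlet-to-Neumann (D-N) map $\Lambda:f\mapsto\partial_\nu u|_{\partial\Omega}$, or from a part of it.

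The problem goes back to Friedman and Vogelius \cite{FV}. In the plane, insulating or conducting cracks are determined by two measurements \cite{ADV}, with logarithmic stability in the Lipschitz class \cite{Ro}. In three dimensions, Alessandrini and DiBenedetto \cite{ADB} treated conducting cracks and planar insulating cracks with finitely many measurements, and Eller \cite{E} proved uniqueness from the whole map. Garde and Vogelius \cite{GV} reconstruct insulating and conducting Lipschitz cracks from a local boundary map in any dimension. Following Mandache \cite{Ma}, Di Cristo and Rondi \cite{DR} showed that stability cannot be better than logarithmic.

The closest result to ours is due to Alessandrini and Sincich \cite{AS}. For $n\ge3$, for $C^{1,\alpha}$ cracks lying on a surface diffeomorphic to a sphere, and for Lipschitz impedances with a known upper bound, they proved that
\begin{equation}\label{old}
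\|\Lambda_1-\Lambda_2\|\le\eps\quad\Longrightarrow\quad d_H(\Sigma_1,\Sigma_2)\le C|\log\eps|^{-\eta}
\end{equation}
for some unspecified $\eta>0$. We are not aware of a later improvement.

We find the regularity that \eqref{old} really requires and, above that threshold, the best exponent. The estimate holds for Lipschitz cracks, uniformly over all nonnegative impedances, and it fails in every H\"older class below Lipschitz. For $C^{m,\alpha}$ cracks with $m\ge1$ the best exponent is $\eta=m+\alpha$, and it is attained with finitely many voltages which do not depend on the crack. In particular, the best exponent under the hypotheses of \cite{AS} is $1+\alpha$. The argument has three steps.

\medskip\noindent{\bf First step.}
We propagate smallness along a complexified line, which gives the exponent of a planar harmonic measure (Proposition \ref{prop}). We then dilate two Lipschitz cracks by the inverse of their distance and compare the limits by singular solutions, a method due to Isakov \cite{Is} and used for stability in \cite{ADC,AS}. The impedance is eliminated through the Wronskian of two solutions, as in \cite{Ba}.

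\medskip\noindent{\bf Second step.}
For smoother cracks we replace singular solutions by a finite-dimensional space of potentials. At every point and at every small scale, this space reproduces the solutions of low degree for a flat crack (Proposition \ref{test}). Here we combine Runge approximation, in the spirit of \cite{BU,Ha}, with a three-balls lemma of the kind used in \cite{Si1,Di}. A blow-up at the worst scale, as in \cite{Si2}, then linearizes the problem. Three explicit solutions detect the impedance, the displacement of the surface and the displacement of its edge.

\medskip\noindent{\bf Third step.}
Optimality of the exponent follows from oscillating examples in the tradition of \cite{Al,Ma}. Below the Lipschitz threshold a different mechanism appears. A H\"older graph can form long narrow tubes. We hide a perturbation at their ends and cancel its effect, step after step, by very weak absorbing spots on the walls (Proposition \ref{stage}).

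\section{The main results}

\subsection{Notation and definitions}
Throughout, $n\ge3$, $x=(x',x_n)$ and $x'=(x'',x_{n-1})$. For $s=m+\alpha$, with $m\ge0$ an integer and $0<\alpha\le1$, we write $C^s=C^{m,\alpha}$. Thus $s=1$ means Lipschitz.

\begin{definition}
Let $M\ge r_0>0$. A nonempty compact set $\Sigma$ is a crack of class $C^s$ with constants $r_0,M$ if each $P\in\Sigma$ is the origin of Cartesian coordinates in which
\begin{equation}\label{chart}
\Sigma\cap B_{r_0}=\{x\in B_{r_0}:x_n=\varphi(x'),\ x_{n-1}\ge\psi(x'')\},
\end{equation}
where $\|\varphi\|_{C^s(\R^{n-1})}\le M$ and $\|\psi\|_{C^s(\R^{n-2})}\le M$.
\end{definition}

The edge $\partial\Sigma$ is given by $x_{n-1}=\psi(x'')$. Far from it one may take $\psi\equiv-r_0$. An impedance $\gamma$ is a function on the two faces of $\Sigma$, and $\int_{\Sigma^\pm}$ is the integral over both faces. No global orientation is needed.

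\subsection{The D-N map}
Let $\Omega$ be a bounded Lipschitz domain and let $S\subset\partial\Omega$ be open and nonempty. Let $\HH$ be the closure in $H^{1/2}(\partial\Omega)$ of the functions with compact support in $S$. Set
\[
\Q(u,v)=\int_{\Omega\setminus\Sigma}\nabla u\cdot\nabla v+\int_{\Sigma^\pm}\gamma uv .
\]
The potential $u^f\in H^1(\Omega\setminus\Sigma)$ minimizes $\Q(u,u)$ among the functions with trace $f$ on $\partial\Omega$. The map $\Lambda:\HH\to\HH^*$ is defined by $\langle\Lambda f,g\rangle=\Q(u^f,u^g)$. We fix any sequence $(f_k)$ of unit vectors with dense span in $\HH$.

Suppose that two configurations agree outside a region $O$, and let $B_1,B_2$ be their D-N forms for $O$ on the interface with the rest of the conductor. Then $\langle\Lambda_if,g\rangle$ is the sum of $B_i(u_1^f,u_2^g)$ and of the energy pairing of $u_1^f,u_2^g$ outside $O$. Hence
\begin{equation}\label{glue}
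\langle(\Lambda_1-\Lambda_2)f,g\rangle=(B_1-B_2)(u_1^f,u_2^g).
\end{equation}

\subsection{Assumptions and a-priori information}
For $s\ge1$, let $\A_s$ be the class of pairs $(\Sigma,\gamma)$ with the following properties.

\smallskip\noindent{\bf Assumptions on the crack.} $\Sigma\subset\Omega$ is of class $C^s$ with constants $r_0,M$, each of its components has a nonempty edge, and $\dist(\Sigma,\partial\Omega)\ge2r_0$.

\smallskip\noindent{\bf Assumptions on the impedance.} $\gamma$ is nonnegative, measurable and bounded. If $s=1$, no a-priori bound is imposed. If $s>1$, then $\gamma\le\bar\gamma$ for a given $\bar\gamma>0$. If $s>2$, then in the charts \eqref{chart} the functions $\gamma^\pm(x',\varphi(x'))$ have extensions with $C^{s-2}(\R^{n-1})$ norm at most $\bar\gamma$.

\smallskip
The a-priori data are $n,s,\Omega,S,r_0,M$ and, when $s>1$, $\bar\gamma$. For $s>2$ we label a face by its unit normal and set
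\[
d_\gamma=\max\{|\gamma_1(x,\nu)-\gamma_2(y,\nu')|:\ x\in\Sigma_1,\ y\in\Sigma_2,\ |x-y|\le d_H(\Sigma_1,\Sigma_2),\ \nu\cdot\nu'\ge0\}.
\]

\subsection{The main results}

\begin{theorem}\label{lip}
Let $(\Sigma_i,\gamma_i)\in\A_1$, $i=1,2$, and $0<\eps<1/2$. If $\|\Lambda_1-\Lambda_2\|\le\eps$, then
\[
d_H(\Sigma_1,\Sigma_2)\le C|\log\eps|^{-\eta},\qquad\eta=\frac2\pi\arctan\frac1M,
\]
where $C$ depends only on the a-priori data.
\end{theorem}

\begin{theorem}\label{sharp}
Let $s>1$. There are $N$ and $C$, depending only on the a-priori data and on $(f_k)$, with the following property. If $(\Sigma_i,\gamma_i)\in\A_s$, $0<\eps<1/2$ and
\begin{equation}\label{err}
\|(\Lambda_1-\Lambda_2)f_k\|_{\HH^*}\le\eps\qquad\text{for }k=1,\dots,N,
\end{equation}
then
\[
d_H(\Sigma_1,\Sigma_2)\le C|\log\eps|^{-s}.
\]
If $s>2$, then also $d_\gamma\le C|\log\eps|^{-(s-2)}$.
\end{theorem}

\begin{theorem}\label{opt}
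Let $S=\partial\Omega$, let $r_0$ be small enough and $M$ large enough. In each of the following cases there are $c>0$ and, for a sequence $\eps\to0$, two configurations with $\|\Lambda_1-\Lambda_2\|\le\eps$ and the stated properties.
\begin{enumerate}
\item[(i)] If $s\ge1$: both belong to $\A_s$, $\gamma_1=\gamma_2=0$, and $d_H\ge c|\log\eps|^{-s}$.
\item[(ii)] If $s>2$: both belong to $\A_s$, $\Sigma_1=\Sigma_2$, and $d_\gamma\ge c|\log\eps|^{-(s-2)}$.
\item[(iii)] If $0<s<1$: the cracks are graphs over a fixed disc of compactly supported Lipschitz functions with $C^s$ norm at most $M$, the impedances are nonnegative and tend to $0$ in Lipschitz norm, and
\[
d_H(\Sigma_1,\Sigma_2)\ge c\,(\log|\log\eps|)^{-2/(1-s)}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The numbers $N$ and $C$ come from compactness and are not computed. For $s=1$ we do not determine the best exponent, which lies between $\eta$ and $1$, nor whether finitely many measurements suffice. The examples in (iii) use small but nonzero impedances.
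\end{remark}

\subsection{Variants}
Suppose that $S=\partial\Omega$ and $\|\Lambda_1-\Lambda_2\|\le\eps$. Enclose $\Omega$ in a large ball and apply \eqref{glue} with $O=\Omega$, estimating the traces from outside $\Omega$. The D-N maps of the ball then differ by at most $C\eps$. So, for such data, the conclusions of Theorems \ref{lip} and \ref{sharp} need no lower bound on $\dist(\Sigma,\partial\Omega)$, and $C$ depends on $\Omega$ only through its diameter and its Lipschitz constants. With $s=1+\alpha$ this covers the setting of \cite[Section 2]{AS}.

\section{The direct problem}

From now on we pass to subsequences without notice. The set $\Omega\setminus\Sigma$ is connected, because one can go from a face to the opposite one by following the crack to an edge.

Any sequence of admissible cracks $\Sigma_j$ has a Hausdorff limit $\Sigma$. By the Arzel\`a--Ascoli theorem the charts converge, so $\Sigma$ has charts \eqref{chart}. Limits of edge points are edge points, and a small neighbourhood of a component of $\Sigma$ contains a whole component of $\Sigma_j$. Thus $\Sigma$ is admissible. If $s>1$, the first derivatives of the charts converge uniformly, and the impedances, read in the charts, converge weakly$^*$. They converge uniformly if $s>2$. This is what convergence in $\A_s$ will mean.

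Let $H_b=\{y_n=0,\ y_{n-1}\ge-b\}$ and $H_\infty=\{y_n=0\}$. The map
\begin{equation}\label{flat}
\Phi(y)=\big(y'',\ y_{n-1}+b+\psi(y''),\ y_n+\varphi(y'',y_{n-1}+b+\psi(y''))\big)
\end{equation}
is bi-Lipschitz, preserves volume, and locally takes $H_b$ onto $\Sigma$. If $u$ is a local solution of \eqref{P}, then $v=u\circ\Phi$ satisfies
\begin{equation}\label{weak}
\int A\nabla v\cdot\nabla\phi+\int_{H_b^\pm}\tilde\gamma v\phi=0,\qquad A=D\Phi^{-1}D\Phi^{-T},\quad\tilde\gamma=J\,\gamma\circ\Phi,
\end{equation}
where $J$ is the surface Jacobian.

\begin{lemma}\label{sob}
Uniformly in $\A_1$, we have $\|v\|_{L^{2n/(n-2)}}\le C\|\nabla v\|_{L^2}$ for all $v\in H^1(\Omega\setminus\Sigma)$ vanishing on $\partial\Omega$. Moreover $\|u^f\|_{H^1(\Omega\setminus\Sigma)}\le C\|f\|$.
\end{lemma}
\begin{proof}
The Sobolev inequality on half-balls and \eqref{flat} give $\|v\|_{L^{2n/(n-2)}}\le C\|v\|_{H^1}$. Suppose that $\|v_j\|_{L^2}=1$, $\|\nabla v_j\|_{L^2}\to0$ and $\Sigma_j\to\Sigma$. Then $v_j$ converges in $L^2(\Omega)$ to a function which is constant in $\Omega\setminus\Sigma$ and vanishes on $\partial\Omega$, a contradiction. For the last claim, compare $u^f$ with an extension of $f$ supported within distance $r_0$ of $\partial\Omega$.
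\end{proof}

Let $\|u\|_{P,r}$ be the root mean square of $u$ on $B_r(P)$, and $\|u\|_r=\|u\|_{0,r}$.

\begin{lemma}\label{conv}
Let $s>1$ and $(\Sigma_j,\gamma_j)\to(\Sigma,\gamma)$ in $\A_s$.
\begin{enumerate}
\item[(i)] $u_j^f\to u^f$ in $L^2(\Omega)$ for every $f\in\HH$.
\item[(ii)] Let $P_j\in\Sigma_j$ and $r_j\to0$, and let $(\Sigma_j-P_j)/r_j$ converge in $B_R$ to $H\in\{H_0,H_\infty\}$. If $u_j$ are local solutions with $\|u_j\|_{P_j,Rr_j}\le C$, then $u_j(P_j+r_j\,\cdot)$ converges in $L^2_{\rm loc}(B_R)$ to a weak solution of the Neumann problem for the crack $H$.
\end{enumerate}
\end{lemma}
\begin{proof}
Lemma \ref{sob} in case (i), and Caccioppoli's inequality in case (ii), give local $H^1$ bounds. After flattening, the functions converge weakly in $H^1$, and they converge strongly in $L^2$ together with their traces. The matrices in \eqref{weak} converge uniformly. The impedances converge weakly$^*$, and in case (ii) they are $O(r_j)$ after dilation. So we can pass to the limit in \eqref{weak}.
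\end{proof}

We shall use the following result \cite[Theorem 1.7]{ARRV}. Let $O$ be a bounded domain with an open Lipschitz boundary portion, and let $F\subset O$ be compact. There are $C$ and $\tau\in(0,1)$ such that, if $w\in H^1(O)$ is harmonic, $\|w\|_{L^2(O)}\le1$, and its Cauchy data on that portion have $H^{1/2}\times H^{-1/2}$ norm at most $\delta\le1$, then
\begin{equation}\label{cauchy}
\sup_F|w|\le C\delta^\tau .
\end{equation}
Consider two sequences of cracks with limits $\Sigma_1^*,\Sigma_2^*$. We usually omit the index $j$. Let $D$ be the component of $\Omega\setminus(\Sigma_1^*\cup\Sigma_2^*)$ adjacent to a fixed point of $S$, and let $F\subset D$ be compact. We can choose $O\subset D$ which contains $F$, is adjacent to $S$, and misses both cracks for large $j$. Hence, with constants independent of $j$,
\begin{equation}\label{far}
\sup_F|u_1^f-u_2^f|\le C\|(\Lambda_1-\Lambda_2)f\|^\tau\|f\|^{1-\tau}.
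\end{equation}

\section{Singular solutions}

\subsection{Propagation of smallness}
Given $K,a>0$ and $0\le\beta\le1$, let
\[
\D=\{x:K|x'|^{1+\beta}<x_n<4a\}.
\]
Put $\kappa=1$ if $\beta>0$, and $\kappa=\pi/(2\arctan(1/K))$ if $\beta=0$.

\begin{proposition}\label{prop}
Let $0<r<a$, $0<\delta<1$, and let $m\ge0$ be an integer. Let $F(x,y)$ be harmonic in each variable on $\D\times\D$, with
\[
|F(x,y)|\le\Big(1+\frac{|x|+|y|}r\Big)^m,\qquad|F(te_n,te_n)|\le\delta\quad\text{for }a\le t\le3a .
\]
Then $|F(re_n,re_n)|\le C\delta^{\,cr^\kappa}$, where $C,c>0$ depend only on $n,K,a,\beta,m$.
\end{proposition}

The proof is in Section \ref{secprop}. The function $F$ may be independent of $y$.

\subsection{Limits of Green's functions}
Let $\Gamma$ be the fundamental solution of $-\Delta$, and let $G(x,y)$ be the Green function of \eqref{P}. It is symmetric, and $\langle\partial_\nu G(\cdot,y),f\rangle=-u^f(y)$. If $\dist(y,\Sigma\cup\partial\Omega)\ge t$, write $G(\cdot,y)$ as $\Gamma(\cdot-y)$, cut off in $B_t(y)$, plus a finite energy correction. The energy estimate and Lemma \ref{sob} give, for $R=G(\cdot,y)-\Gamma(\cdot-y)$,
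\begin{equation}\label{G1}
\|R\|_{L^{2n/(n-2)}(\Omega)}+\|\nabla R\|_{L^2(\Omega\setminus\Sigma)}\le Ct^{1-n/2}.
\end{equation}
If also $\dist(x,\Sigma\cup\partial\Omega)\ge t$, the mean value property gives
\begin{equation}\label{G2}
|G(x,y)-\Gamma(x-y)|\le Ct^{2-n}.
\end{equation}
These bounds are scale invariant and independent of $\gamma$.

Take two sequences in $\A_1$. We either leave them as they are and set $\Omega^*=\Omega$, or dilate them about points of the cracks by factors tending to infinity and set $\Omega^*=\R^n$. In both cases the cracks converge locally to sets $\Sigma_i^*$ with Lipschitz charts. By \eqref{G2} the Green functions converge to functions $G_i^*$, and $G_i^*-\Gamma$ is harmonic in each variable off $\Sigma_i^*$.

\begin{lemma}\label{uniq}
Let $D$ be a component of $\Omega^*\setminus(\Sigma_1^*\cup\Sigma_2^*)$ such that $G_1^*=G_2^*$ on $D\times D$. Then $D$ is a component of $\Omega^*\setminus\Sigma_i^*$ for $i=1,2$.
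\end{lemma}
\begin{proof}
If this fails for $i=1$, there is $P\in\partial D\cap\Sigma_2^*\setminus\Sigma_1^*$. Take a small neighbourhood $U$ of $P$, away from $\Sigma_1^*$, which the graph containing $\Sigma_2^*$ divides into two connected parts. One of them, $U^+$, lies in $D$. After moving $P$ and shrinking $U$, we may assume that $U$ stays away from the edge. Let $U_j^+$ be the corresponding side of $\Sigma_{2,j}$.

Fix $y,z\in D$ and $\phi\in C_c^\infty(U)$ vanishing near $y$ and $z$. Let $u_j=G_{2,j}(\cdot,y)$ and $v_j=G_{2,j}(\cdot,z)$. Test their equations with $\phi v_j$ and $\phi u_j$, both restricted to $U_j^+$, and subtract. The impedance terms cancel:
\[
\int_{U_j^+}(v_j\nabla u_j-u_j\nabla v_j)\cdot\nabla\phi=0 .
\]
By \eqref{G1} the integrands are bounded in $L^{n/(n-1)}$, so the identity passes to the limit. The limits $u=G_1^*(\cdot,y)$ and $v=G_1^*(\cdot,z)$ are harmonic across $\Sigma_2^*\cap U$. Hence $v\,\partial_\nu u=u\,\partial_\nu v$ almost everywhere there. By continuity in $y,z$, the exceptional set can be taken independent of them.

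Choose a point $x$ outside this set at which the graph has a tangent plane. Choose $z\in U^+$ so close to $x$ that $v(x)\ne0$, and let $y=x+t\nu\in U^+$ with $t\downarrow0$. Then $|\partial_\nu u(x)|\ge ct^{1-n}$ while $|u(x)|\le Ct^{2-n}$, a contradiction.
\end{proof}

\begin{lemma}\label{same}
If two convergent sequences in $\A_s$, $s\ge1$, satisfy $(\Lambda_{1,j}-\Lambda_{2,j})f_k\to0$ for every $k$, then the limit cracks coincide. If $s>2$, so do the limit impedances.
\end{lemma}
\begin{proof}
Let $D$ be as in \eqref{far} and $y\in D$. The function $(G_1-G_2)(\cdot,y)$ vanishes on $\partial\Omega$, and
\begin{equation}\label{neu}
\langle\partial_\nu(G_1-G_2)(\cdot,y),f\rangle=u_2^f(y)-u_1^f(y).
\end{equation}
By \eqref{far} and \eqref{G1}, its limit has zero Cauchy data on $S$. So $G_1^*=G_2^*$ on $D\times D$, and Lemma \ref{uniq} gives $\Omega\setminus\Sigma_1^*=D=\Omega\setminus\Sigma_2^*$.

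Let $s>2$. By \eqref{far} and Lemma \ref{conv}, the two limit potentials with datum $f_1$ are the same function $u$. Thus $(\gamma_1^*-\gamma_2^*)u=0$ on both faces. If the impedances differed, $u$ would have zero Cauchy data on an open part of a face and would vanish identically.
\end{proof}

\subsection{Proof of Theorem \ref{lip}}
Suppose that the theorem is false. Then there are sequences for which $d=d_H(\Sigma_1,\Sigma_2)$ satisfies $d^{1/\eta}|\log\eps|\to\infty$. In particular $\eps\to0$. By Lemma \ref{same} the cracks have a common limit $\Sigma$, so $d\to0$. Let $F=G_1-G_2$. By \eqref{far}, \eqref{neu} and \eqref{cauchy}, on each compact subset of $(\Omega\setminus\Sigma)^2$ we have $|F|\le C\eps^{\tau^2}$.

We may assume that there is $P_j\in\Sigma_2$ with $\dist(P_j,\Sigma_1)=d$. Use the chart of $\Sigma_1$ centred at a point nearest to $P_j$, with $x_n$ oriented so that $P_j$ lies on or above the graph of $\varphi$. In this chart $\Sigma_1\subset\{x_n\le M|x'|\}$, and $\Sigma_2$ lies within distance $d$ of $\Sigma_1$.

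Take $\D$ with $\beta=0$, $K=M$ and $a$ small, so that $\kappa=1/\eta$. Let $\mathcal C=\{x_n>M|x'|+2(1+M)\}$. For $\xi\in\mathcal C$ and large $j$, the cone $d\xi+\D$ is at distance at least $d$ from both cracks. By \eqref{G2} and Proposition \ref{prop}, for $\xi,\zeta\in\mathcal C$,
\[
d^{n-2}\big|F\big(d(\xi+e_n),d(\zeta+e_n)\big)\big|\le C\exp(-c\,d^{1/\eta}|\log\eps|)\to0 .
\]
Dilate by $1/d$, and let $D$ be the component of $\R^n\setminus(\Sigma_1^*\cup\Sigma_2^*)$ containing $\mathcal C$. By analytic continuation $G_1^*=G_2^*$ on $D\times D$. So $D$ is a component of $\R^n\setminus\Sigma_1^*$. The upward vertical ray from $P^*=\lim P_j/d$ misses $\Sigma_1^*$ and enters $\mathcal C$. Hence $P^*\in D$, although $P^*\in\Sigma_2^*$. \qed

\section{Solutions of polynomial growth}

\subsection{The flat models}
Let $H=H_0$ or $H_\infty$. The Neumann Laplacian on the unit sphere cut along $H$ has discrete spectrum. By separation of variables, a finite energy Neumann solution in $B_R\setminus H$ is an orthogonal sum of homogeneous solutions, and
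\begin{equation}\label{exp}
\|p\|_r^2=\sum_kc_k^2r^{2\lambda_k},\qquad0\le\lambda_k\to\infty .
\end{equation}
Fix $\mu\in(5/2,3)$ different from all the degrees $\lambda_k$. Let $\PP(H)$ be the finite-dimensional space spanned by the homogeneous solutions of degree less than $\mu$. It consists exactly of the global solutions with $\|p\|_R=O(R^\mu)$ as $R\to\infty$. Both spaces contain $1$ and $y_1^2-y_n^2$. The space $\PP(H_0)$ also contains $\re\zeta^{1/2}$, where $\zeta=y_{n-1}+iy_n$ and $0<\arg\zeta<2\pi$.

\begin{proposition}\label{test}
Let $s>1$, $(\Sigma_j,\gamma_j)\to(\Sigma,\gamma)$ in $\A_s$, $\Sigma_j\ni P_j\to P$ and $\rho_j\to0$. Choose the axes so that the tangent cone of $\Sigma$ at $P$ is $H_0$ or $H_\infty$. Assume that either
\begin{enumerate}
\item[(a)] $P_j\in\partial\Sigma_j$, in which case put $H=H_0$, or
\item[(b)] $\dist(P_j,\partial\Sigma_j)/\rho_j\to\infty$, in which case put $H=H_\infty$.
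\end{enumerate}
Then there is $N_0$ such that, along a subsequence, for every $p\in\PP(H)$ there are $g_j\in{\rm span}(f_1,\dots,f_{N_0})$ whose potentials $u_j$ satisfy $u_j(P_j+\rho_j\,\cdot)\to p$ in $L^2_{\rm loc}(\R^n)$ and
\begin{equation}\label{growth}
\|g_j\|\le C\rho_j^{-\mu},\qquad\|u_j\|_{P_j,R}\le C(R/\rho_j)^\mu\quad(\rho_j\le R\le r_0),
\end{equation}
with $C$ independent of $j$.
\end{proposition}

The proof is in Section \ref{sectest}.

\subsection{Proof of Theorem \ref{sharp}}
Let $\rho=d_H^{1/s}$ if $s\le2$, and $\rho=\max\{d_H^{1/s},d_\gamma^{1/(s-2)}\}$ if $s>2$. If the theorem is false, then for each $j$ there are two configurations which satisfy \eqref{err} with $N=j$ and
\begin{equation}\label{contra}
\rho\,|\log\eps|\ge j .
\end{equation}
Thus $\eps\to0$. By Lemma \ref{same} the cracks have a common limit $\Sigma$, and $\rho\to0$.

Exchanging the indices if necessary, let $P_j^*\in\Sigma_1$ be a point at which the distance defining $\rho$ is attained. If $\dist(P_j^*,\partial\Sigma_1)/\rho$ is bounded, let $P_j$ be a nearest point of $\partial\Sigma_1$. Otherwise let $P_j=P_j^*$. We are then in case (a) or (b) of Proposition \ref{test} for $(\Sigma_1,\gamma_1)$.

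\medskip\noindent{\bf A common chart.}
Put the origin at $P_j$. Choose axes converging to those of Proposition \ref{test}, with $e_n$ normal to $\Sigma_1$ at $P_j$. By the implicit function theorem, both cracks have the form \eqref{chart} in these axes, in a fixed smaller ball and with uniform $C^s$ bounds. If $P\notin\partial\Sigma$ we take $\psi_1=\psi_2=-r_0$.

Let $\Phi_1,\Phi_2$ be the maps \eqref{flat}, both with $b=-\psi_1(0)$. Since $d_H\le\rho^s$, we have $|\psi_1-\psi_2|\le C\rho^s$, and then $|\Phi_2-\Phi_1|\le C\rho^s$ for $y_{n-1}\ge-b$. For $y_{n-1}<-b$ we redefine $\Phi_2$ so that $\Phi_2-\Phi_1$ is even about $y_{n-1}=-b$. It is still bi-Lipschitz and volume preserving, and it still flattens $\Sigma_2$. With $\beta=\min\{s-1,1\}$ and a suitable $K$, both cracks lie, near the origin, in
\begin{equation}\label{para}
\{|x_n|\le\tfrac K2|x'|^{1+\beta}+C\rho^s\}.
\end{equation}

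Now dilate both $x$ and $y$ by $1/\rho$, keeping the same symbols. We work in balls of radius $O(r_1/\rho)$, with $r_1$ small and fixed. Put $\sigma=\rho^{s-1}$. Then $\Phi_1(0)=0$, $D\Phi_1\to I$ locally uniformly, and
\[
\Phi_2=\Phi_1+\sigma W_j .
\]
On $\{y_{n-1}\ge-b/\rho\}$, the fields $W_j$ and their highest order $C^s$ seminorms are bounded. By interpolation they are bounded in $C^s$ there. Hence $W_j$ converges locally uniformly, and $DW_j$ boundedly almost everywhere. The limit has the form
\[
W=\big(0,W^{n-1}(y''),W^n(y')\big).
\]
For the coefficients in \eqref{weak}, the quotient $(A_2-A_1)/\sigma$ is bounded and tends to $-(DW+DW^T)$ almost everywhere.

Dilation multiplies impedances by $\rho$. Let $\hat q_j$ be $\rho^{2-s}$ times the difference of the undilated impedances $\gamma_2,\gamma_1$ at the points corresponding to $\Phi_2(y),\Phi_1(y)$. Then
\[
q_j:=(\tilde\gamma_2-\tilde\gamma_1)/\sigma=J_1\hat q_j+O(\rho).
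\]
If $s\le2$, then $\hat q_j$ is bounded because $\gamma_i\le\bar\gamma$. If $s>2$, it is bounded because $d_\gamma\le\rho^{s-2}$ and a displacement of order $\rho^s$ changes an impedance by $o(\rho^{s-2})$. In that case $\hat q_j$ is also bounded in $C^{s-2}$, by interpolation. So $q_j$ has a weak$^*$ limit $q$, and the convergence is locally uniform if $s>2$.

\medskip\noindent{\bf The difference of the potentials.}
Fix $p\in\PP(H)$ and take $g_j$ from Proposition \ref{test}. Let $u_1,u_2$ be the two dilated potentials with datum $g_j$, and set
\[
v_i=u_i\circ\Phi_i,\qquad z_j=(v_2-v_1)/\sigma,\qquad w_j=(u_2-u_1)/\sigma .
\]
Then
\begin{equation}\label{zw}
z_j=w_j\circ\Phi_2+(u_1\circ\Phi_2-u_1\circ\Phi_1)/\sigma .
\end{equation}
Subtracting the equations \eqref{weak} gives
\begin{equation}\label{zeq}
\int\Big(A_2\nabla z_j+\frac{A_2-A_1}\sigma\nabla v_1\Big)\cdot\nabla\phi+\int_{H_{b/\rho}^\pm}(\tilde\gamma_2z_j+q_jv_1)\phi=0 .
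\end{equation}
By \eqref{growth} and Caccioppoli's inequality, $\|v_1\|_R+R\|\nabla v_1\|_R\le CR^\mu$ for $R\ge1$. Test \eqref{zeq} with $z_j$ times the square of a cutoff. Using $\tilde\gamma_2\ge0$ and the trace inequality, we get
\begin{equation}\label{cacc}
R\|\nabla z_j\|_R\le C\big(\|z_j\|_{2R}+R^{\mu+1}\big),\qquad1\le R\le r_1/\rho .
\end{equation}

Put $\ell=\mu+s$.

\smallskip\noindent
\emph{Claim. Let $R_j\ge1$, $\rho R_j\to0$ and $T_j\ge R_j^\ell$. If $\|z_j\|_R\le CT_j(R/R_j)^\ell$ for $R_j\le R\le r_1/\rho$, then $w_j(R_j\,\cdot)/T_j\to0$ locally uniformly in $\{x_n\ne0\}$.}

\smallskip
Fix $\theta>0$ and consider the points with $|x|\le cr_1/\rho$ at distance at least $\theta R_j$ from both cracks. Interior estimates give there
\begin{equation}\label{grad}
|\nabla u_1(x)|\le C_\theta R_j^{\mu-1}(1+|x|/R_j)^{\mu+n/2}.
\end{equation}
The last term of \eqref{zw} obeys the same bound. By the mean value property,
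\[
|w_j(x)|\le C_\theta T_j(1+|x|/R_j)^{\ell+n/2}
\]
at such points. Return for a moment to the undilated variables, and put $r=\rho R_j$. Take $\D$ with $K,\beta$ as in \eqref{para} and $a$ small. If $\xi_n>0$, then $r\xi+\D$ is at distance at least $c_\xi r$ from both cracks for large $j$. On the segment $r\xi+[a,3a]e_n$, the bounds \eqref{far}, \eqref{growth} and \eqref{contra} give
\[
|w_j|\le C\rho^{1-s-\mu}\eps^\tau\le\eps^{\tau/2}
\]
for large $j$. Proposition \ref{prop} now yields, in the dilated variables,
\[
|w_j(R_j(\xi+e_n))|/T_j\le C\exp(-c\rho R_j|\log\eps|)\le Ce^{-cj}.
\]
The functions $w_j(R_j\,\cdot)/T_j$ are harmonic and locally bounded in the upper half-space, so they tend to zero throughout it. The lower half-space is treated in the same way. This proves the Claim.

Next, let $m_j$ be the maximum of $R^{-\ell}\|z_j\|_R$ over $1\le R\le r_1/\rho$, attained at $R_j$. Suppose that $m_j\to\infty$. Lemma \ref{sob} and \eqref{growth} give $m_j\le C\rho\,(\rho R_j)^{-\ell-n/2}$, so $\rho R_j\to0$. Put $T_j=m_jR_j^\ell$ and $Z_j=z_j(R_j\,\cdot)/T_j$. By the Claim, \eqref{zw} and \eqref{grad}, $Z_j\to0$ off $\{y_n=0\}$. By \eqref{cacc}, $Z_j$ is bounded in $H^1$ of both halves of $B_1$. Hence $\|Z_j\|_1\to0$, whereas $\|Z_j\|_1=1$.

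Therefore $m_j$ is bounded, and the Claim applies with $R_j=T_j=1$. By \eqref{zw} and \eqref{cacc},
\begin{equation}\label{Z}
z_j\rightharpoonup Z=W\cdot\nabla p\quad\text{in $H^1(B_R\cap\{\pm y_n>0\})$, for every $R$.}
\end{equation}

\medskip\noindent{\bf The linearized problem.}
Let $\phi$ be smooth and supported near an interior point of $H$. Use its restriction to one side in \eqref{zeq} and pass to the limit. Since $\nabla Z=DW^T\nabla p+D^2p\,W$, we obtain
\begin{equation}\label{lin}
\int_{\pm y_n>0}(D^2p\,W-DW\,\nabla p)\cdot\nabla\phi+\int_Hq^\pm p\,\phi=0 .
\end{equation}
Neither $W$ nor $q$ depends on $p$. We make three choices.

First, $p=1$ gives $q^\pm=0$.

Second, let $p=y_1^2-y_n^2$. The vector field in \eqref{lin} is $-2(W^ne_n+y_1\partial_1W)$. Its $k$-th component is independent of $y_k$ for every $k$. Integration by parts gives $\partial_1(y_1W^n)=0$ on $H$. As $n\ge3$, $H$ is a union of lines parallel to $e_1$, and each of them meets $\{y_1=0\}$. So $W^n=0$ on $H$, and by reflection everywhere.

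Third, in case (a) let $p=\re\zeta^{1/2}$. Then $Z=\frac12W^{n-1}(y'')\re\zeta^{-1/2}$ and $|\nabla Z|\ge\frac14|W^{n-1}|\,|\zeta|^{-3/2}$. This is compatible with \eqref{Z} only if $W^{n-1}=0$.

\medskip\noindent{\bf Conclusion.}
The dilated point $P_j^*$ is $\Phi_1(y_j)$, with $y_j\to y^*\in H$. Suppose that $\rho^s=d_H$. Then its distance from the dilated $\Sigma_2$ equals $\sigma$. But this crack contains a point at distance $o(\sigma)$ from $\Phi_1(y_j)$, namely $\Phi_2(y_j)$ in case (a) and $\Phi_2(y_j-\sigma W(y^*))$ in case (b). Suppose instead that $s>2$ and $\rho^{s-2}=d_\gamma$. Then $|q_j(y_j)|\to1$ on one of the faces, although $q_j\to0$ locally uniformly. Both cases are contradictory. \qed

\section{Examples of instability}

We assume that $\overline B_{4a}\subset\Omega$ for some $a>0$.

\subsection{Proof of Theorem \ref{opt}, (i) and (ii)}
Let $\vartheta$ be the polar angle in the $(x_1,x_2)$-plane. Let $\chi\not\equiv0$ be smooth, independent of $\vartheta$, and compactly supported in $\{|x'|<a,\ (x_1,x_2)\ne0\}$. For (i), take the insulating cracks
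\[
\{|x'|\le a,\ x_n=\pm k^{-s}\chi(x')\cos k\vartheta\}.
\]
For (ii), take the flat disc with the two impedances $\bar\gamma/2\pm ck^{2-s}\chi\cos k\vartheta$, where $c$ is small. These configurations belong to $\A_s$, and $d_H\ge c'k^{-s}$ or $d_\gamma\ge c'k^{2-s}$ respectively. Each is invariant under rotation by $2\pi/k$, and rotation by $\pi/k$ exchanges the two.

Let $L$ be the difference between the D-N forms of $B_{4a}$ with and without one of these cracks. Let $h_f$ be the harmonic extension of $f$, and let $h_f+v$ be the potential. Split $v$ by a cutoff supported in $B_{2a}$ and equal to $1$ near the crack. The outer part is orthogonal in energy to harmonic functions, so $|\Q(v,h_g)|\le C\|v\|_{H^1}\|h_g\|_{H^1(B_{2a})}$. Since $\Q(v,v)=-\Q(v,h_f)$,
\[
|L(f,g)|=\Big|\Q(v,h_g)+\int_{\Sigma^\pm}\gamma h_fh_g\Big|\le C\|h_f\|_{H^1(B_{2a})}\|h_g\|_{H^1(B_{2a})}.
\]
Thus $L$ is within $C2^{-k/2}$ of its compression to spherical harmonics of degree less than $k/2$. By symmetry, $L$ couples the angular frequencies $m,m'$ only if $k$ divides $m+m'$. For the compression this forces $m+m'=0$, so the compression is invariant under every rotation in $\vartheta$. Hence the two D-N forms of $B_{4a}$ differ by at most $C2^{-k/2}$. By \eqref{glue} we may take $\eps=C2^{-k/2}$. \qed

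\subsection{Cancellation in a tube}
Fix a smooth bounded convex neighbourhood of the origin in $\R^{n-1}$ whose boundary contains a flat piece, and let $|x'|_*$ be its gauge. For $T\ge10$ and $1\le b\le12$, consider the tube $\{|x'|_*<b+x_n/T\}$.

A \emph{dead end} is a bounded Lipschitz domain in $\{x_n<0\}$ which coincides with the tube for $-1<x_n<0$, together with a bounded nonnegative impedance on the part of its boundary in $\{x_n\le-1\}$. The rest of the wall is insulated. Its D-N form $B$ acts on $H^{1/2}$ of the \emph{mouth}, the section $x_n=0$. We may prolong it along the tube up to $x_n=3$ and put an impedance on the wall in $\{1/2<x_n<3/2\}$. After a translation, this is a new dead end.

\begin{proposition}\label{stage}
There are $k_*,j_0,c>0$, depending only on $n$ and the gauge, with the following property. Let $j\ge j_0$ be an integer, and let two dead ends of the same tube satisfy $\|B_1-B_2\|\le\delta\le j^{-k_*j}$. Then they can be prolonged, with smooth nonnegative impedances of Lipschitz norm at most $j^{-j}$, so that the new forms satisfy
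\[
\|B_1'-B_2'\|\le e^{-cj}\delta .
\]
\end{proposition}

The proof is in Section \ref{secstage}.

\subsection{Proof of Theorem \ref{opt}, (iii)}
Let $F_1(t)$ equal $-4-t$ on $[0,4]$, $t-12$ on $[4,12]$, and $0$ for $t\ge12$. Let $F_2=-5$ on $[0,1]$ and $F_2=F_1$ elsewhere. The graphs $x_n=TF_i(|x'|_*)$ describe a deep pit with a spike at its bottom, and they differ only at the tip of the spike. Their Hausdorff distance is at least $c>0$.

The tip is seen from the upper side only through the tube
\[
\{|x'|_*<12+x_n/T,\ -4T<x_n<0\},
\]
and from the lower side only through the interior of the spike,
\[
\{|x'|_*<-4-x_n/T,\ -8T<x_n<-5T\}.
\]
The two regions cut off by these tubes lie on opposite sides of the crack, so we treat them separately. In each tube we use a stretch of length $2T$, starting at height distance $1$ from the narrower end.

Leave the first half of the stretch, and everything behind it, insulated. Give data of norm one on the middle section, and let $e(t)$ be the energy of the potential behind the section at level $t$. Across the slab between levels $t$ and $t+1$, cut the potential off to its mean value in the slab, and continue it by that constant behind. Minimality and Poincar\'e's inequality give $e(t+1)\le C(e(t+1)-e(t))$. So the energy in the first slab is at most $Ce^{-cT}$. The same cutoff in the first slab gives a competitor for the other graph. Hence, for large $T$, the two forms on the middle section differ by at most $e^{-L}$, with $L=cT$.

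In the second half, apply Proposition \ref{stage} $\lfloor T/3\rfloor$ times. When the current bound is $e^{-L}$, take $j=\lfloor L/(k_*\log L)\rfloor$. Each step increases $L$ by at least $cL/\log L$, and therefore increases $(\log L)^2$ by at least a fixed positive amount. At the end $L\ge e^{c\sqrt T}$. The impedances of different steps have separated supports, and all have Lipschitz norm at most $e^{-cT}$.

Finally, shrink everything by the factor $w=T^{-1/(1-s)}$ and restrict the graphs to $|x'|\le a$. Their $C^s$ norms are at most $CTw^{1-s}=C$, and $d_H\ge cw$. The impedances have Lipschitz norm at most $Cw^{-2}e^{-cT}\to0$. A vertical line meets each crack at most once, so Poincar\'e's inequality and the bound $\|u^f\|_{H^1}\le C\|f\|$ hold uniformly in $T$. Applying \eqref{glue} at the two mouths,
\[
\|\Lambda_1-\Lambda_2\|\le Cw^{-C}\exp(-e^{c\sqrt T})\le\eps:=\exp(-e^{c\sqrt T/2}).
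\]
Since $w$ is a constant multiple of $(\log|\log\eps|)^{-2/(1-s)}$, the proof is complete. \qed

\section{Proof of Proposition \ref{prop}}\label{secprop}

We use the classical complexification of harmonic functions through the wave equation. Let $w$ be harmonic in $\D$, and let $z=t+i\sigma$ with $K|\sigma|^{1+\beta}<t<4a$. Let $U(x',\sigma;t)$ solve
\[
U_{\sigma\sigma}=\Delta_{x'}U,\qquad U|_{\sigma=0}=w(\cdot,t),\qquad U_\sigma|_{\sigma=0}=i\,\partial_nw(\cdot,t),
\]
and put $E_zw=U(0,\sigma;t)$. The Kirchhoff--Poisson formulas give
\begin{equation}\label{kir}
|E_zw|\le C\sum_{k\le n}|\sigma|^k\sup_{|x'|\le|\sigma|}|\nabla^kw(x',t)| .
\end{equation}
The function $(\partial_\sigma-i\partial_t)U$ solves the wave equation with initial data $0$ and $\Delta w=0$. So it vanishes, and $E_zw$ is holomorphic in $z$. Applying $E_z$ in both variables of $F$, we obtain a holomorphic function $g(z)$ with $g(t)=F(te_n,te_n)$ for real $t$.

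Let $\omega=\{t+i\sigma:K|\sigma|^{1+\beta}<t<3a\}$. For $z\in r/2+\omega$, the disc in \eqref{kir} is at distance at least $cr$ from $\partial\D$. Interior estimates give $|g(z)|\le C(|z|/r)^{m+2n}$. Thus $(r/z)^{m+2n}g(z)$ is bounded by $C$ on $r/2+\omega$, and by $\delta$ on the slit $r/2+[a,2a]$.

The harmonic measure of $[a,2a]$ in $\omega\setminus[a,2a]$, evaluated at $r/2$, is at least $cr^\kappa$. For $\beta>0$ this is Hopf's lemma at a $C^{1,\beta}$ boundary point. For $\beta=0$ it follows by comparison with $\re z^\kappa$. The two-constants theorem gives $|g(r)|\le C\delta^{cr^\kappa}$. \qed

\section{Proof of Proposition \ref{test}}\label{sectest}

Call a finite-dimensional space of functions \emph{$(x,r)$-good} if $\|u\|_{x,r}<2^\mu\|u\|_{x,r/2}$ for all its nonzero elements. This property, and the dimension, are stable under small changes of $x$ and small $L^2$ perturbations of a basis. By \eqref{exp}, $\PP(H)$ is $(0,1)$-good.

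\begin{lemma}\label{three}
There is $r_*>0$, uniform in $\A_s$, with the following property. Let $x\in\Sigma$ and $r\le r_*$, and suppose that $x\in\partial\Sigma$ or $r\le\dist(x,\partial\Sigma)$. Then every $(x,r)$-good space of local solutions is $(x,r/2)$-good. Consequently its elements satisfy
\begin{equation}\label{doub}
\|u\|_{x,R}\le C(R/t)^\mu\|u\|_{x,t},\qquad0<t\le R\le r .
\end{equation}
\end{lemma}
\begin{proof}
Otherwise take counterexamples with $r\to0$, normalized by $\|u\|_{x,r/2}=1$. By Lemma \ref{conv}, their dilations converge to a Neumann solution $p$ for $H_0$ or $H_\infty$, with $\|p\|_{1/2}=1$, $\|p\|_1\le2^\mu$ and $\|p\|_{1/4}\le2^{-\mu}$. Write $\|p\|_t^2=\sum c_k^2(2t)^{2\lambda_k}$. Then $\sum c_k^2=1$ and
\[
\sum c_k^2\big(4^{\lambda_k-\mu}+4^{\mu-\lambda_k}\big)\le2 .
\]
This is impossible, since $\lambda_k\ne\mu$. Iteration gives \eqref{doub}.
\end{proof}

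\begin{lemma}\label{runge}
Let $H_P$ be the tangent cone of $\Sigma$ at $P$. For every small $r$ there is a space $X$ of finite linear combinations of the $f_k$ such that $\{u^f:f\in X\}$ is $(P,r)$-good and $\dim X=\dim\PP(H_P)$.
\end{lemma}
\begin{proof}
Flatten $\Sigma$ to $H_P$ with $\Phi(0)=P$ and $D\Phi(0)=I$. For $p\in\PP(H_P)$, solve \eqref{weak} in $B_{4r}\setminus H_P$ with values $p(\cdot/r)$ on $\partial B_{4r}$. By the energy estimate, the dilated solution tends to $p$ in $H^1(B_4\setminus H_P)$ as $r\to0$. So for small $r$ we have a $(P,r)$-good space of local solutions of the right dimension. It remains to approximate a local solution $u$ by potentials in $L^2(O)$, where $O=\Phi(B_{2r})\supset B_r(P)$.

Let $h\in L^2(O)$ be orthogonal to all $u^{f_k}$. Let $v$ vanish on $\partial\Omega$ and satisfy $\Q(v,\phi)=\int_Oh\phi$ for all $\phi$ vanishing on $\partial\Omega$. Then $v$ has zero Cauchy data on $S$. A radial stretching in the flat coordinates shows that $\Omega\setminus(\Sigma\cup\overline O)$ is homeomorphic to $\Omega\setminus\Sigma$, hence connected. So $v=0$ outside $\overline O$, and $v$ is a test function for $u$. Taking for $\phi$ the function $u$, cut off outside a neighbourhood of $\overline O$, we get $\int_Ohu=0$. The Hahn--Banach theorem concludes the proof.
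\end{proof}

\begin{proof}[Proof of Proposition \ref{test}]
Fix a small $r$, and take $X$ from Lemma \ref{runge}. This determines $N_0$. Let $E_j=\{u_j^f:f\in X\}$. Put $x_j=P_j$ if $P\notin\partial\Sigma$, and otherwise let $x_j$ be a point of $\partial\Sigma_j$ nearest to $P_j$. By Lemma \ref{conv}(i), for large $j$ the space $E_j$ is $(x_j,r)$-good and
\begin{equation}\label{data}
\|f\|\le C\|u_j^f\|_{x_j,r},\qquad f\in X .
\end{equation}

Let $t_j\to0$, and choose a basis of $E_j$ orthonormal for $\|\cdot\|_{x_j,t_j}$. By \eqref{doub} and Lemma \ref{conv}(ii), its dilation by $1/t_j$ converges to an orthonormal system in $\PP(H_P)$. The dimensions agree, so this system is a basis. If $x_j=P_j$, we take $t_j=\rho_j$. Then \eqref{growth} follows from \eqref{doub}, \eqref{data} and, for $R\ge r$, Lemma \ref{sob}.

There remains case (b) with $P\in\partial\Sigma$. Take $t_j=|P_j-x_j|$. Then $\rho_j/t_j\to0$, $(P_j-x_j)/t_j\to e_{n-1}$, and the dilated spaces $E_j$ converge to $\PP(H_0)$.

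The space $\PP(H_\infty)$ consists of the pairs, one for each half-space, of harmonic polynomials of degree at most two which are even in $y_n$. Such a pair is determined by its two traces, which are arbitrary polynomials in $y'$ of degree at most two. Let $\PP'\subset\PP(H_0)$ be spanned by the even harmonic polynomials of degree at most two and by the functions
\[
\re\zeta^{1/2},\quad\re\zeta^{3/2},\quad\re\zeta^{5/2},\quad y_k\re\zeta^{1/2},\quad y_k\re\zeta^{3/2},\quad\big(y_ky_l-\tfrac13\delta_{kl}|\zeta|^2\big)\re\zeta^{1/2},
\]
where $k,l\le n-2$. The traces of its elements on the two faces are $p_1\pm\sqrt{y_{n-1}}\,p_2$, with $p_1,p_2$ arbitrary polynomials in $y'$ of degree at most two. Hence taking the second order Taylor polynomials at $e_{n-1}$ on both sides is an isomorphism from $\PP'$ onto $\PP(H_\infty)$. As $\mu>2$, Taylor's formula shows that $\PP'$ is $(e_{n-1},r')$-good for some fixed $r'<1/2$.

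The corresponding subspaces $E_j'\subset E_j$ have dimension $\dim\PP(H_\infty)$. For large $j$ they are $(P_j,r't_j)$-good, and $\|u\|_{x_j,t_j}\le C\|u\|_{P_j,r't_j}$ on them. Use \eqref{doub} at $P_j$ below the scale $r't_j$, and at $x_j$ above it. This gives
\[
\|u\|_{P_j,R}\le C(R/\rho_j)^\mu\|u\|_{P_j,\rho_j}\quad(\rho_j\le R\le r/2),\qquad\|u\|_{x_j,r}\le C\rho_j^{-\mu}\|u\|_{P_j,\rho_j}
\]
for $u\in E_j'$. The dimension count above, applied to $E_j'$ at the point $P_j$ and the scale $\rho_j$, finishes the proof together with \eqref{data}.
\end{proof}

\section{Proof of Proposition \ref{stage}}\label{secstage}

We first express $B=B_1-B_2$, up to a small error, through finitely many values of the potentials on the wall. We then cancel this expression by double scattering between small absorbing spots.

Put $N=j^j$. Identify a flat disc of the wall near height $x_n=1$, of fixed size, with a ball centred at $0\in\R^{n-1}$. Below, $x$ and $y$ denote points of this disc. Let $0\le\chi\le1$ be a cutoff in the disc, equal to $1$ near $0$, and let $\lambda\in[0,1]$. The \emph{reference configuration} is the first dead end, prolonged with impedance $\lambda\chi$.

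Let $u,v$ be reference potentials with data $f,f'$ of norm at most one on the new mouth. By minimality they are bounded in $H^1$ of the segment $-1<x_n<3$, whatever lies behind it. Near $0$, the harmonic function $\partial_\nu u-\lambda u$ vanishes on the wall and extends by odd reflection. Integrating in the normal direction, we see that the trace of $u$ extends holomorphically to a fixed polydisc, with a uniform bound. We call such functions \emph{tame}.

\medskip\noindent{\bf Reduction to a grid.}
Let $y_k=j^{-2}k$, with $k\in\{0,\dots,j\}^{n-1}$. Interpolate in each variable and use Hermite's remainder formula. On a smaller fixed polydisc we obtain
\[
\sup|u|\le N^C\max_k|u(y_k)|+C2^{-j}\|f\| .
\]
Let $Rf$ be the trace of $u$ on the old mouth. For a fixed $\vartheta\in(0,1)$,
\[
\|Rf\|_{H^{1/2}}\le C(\sup|u|)^\vartheta\|f\|^{1-\vartheta}.
\]
Indeed, \eqref{cauchy} gives such a bound on an interior ball. Near the old mouth the wall is smooth and insulated, so even reflection in normal coordinates gives an elliptic equation with Lipschitz coefficients. For such equations, smallness propagates with a H\"older rate from a ball to interior subdomains \cite[Theorem 5.1]{ARRV}. Caccioppoli's inequality then controls the trace. The constants are uniform in $b,T,\lambda$.

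By Young's inequality, for some constant $k_0$,
\[
\|Rf\|\le N^{k_0}\Big(\sum_ku(y_k)^2\Big)^{1/2}+C2^{-\vartheta j}\|f\| .
\]
Thus $R$ factors, with norm at most $\sqrt2$, through the Hilbert space map $f\mapsto(N^{k_0}(u(y_k))_k,\,C2^{-\vartheta j}f)$. That is, $Rf=\sum_ku(y_k)a_k+R'f$ with $\|a_k\|\le2N^{k_0}$ and $\|R'\|\le C2^{-\vartheta j}$. Put
\[
P(x,y)=u(x)v(y)+u(y)v(x).
\]
Since $B$ is symmetric and $R$, $R-R'$ are bounded,
\begin{equation}\label{grid}
B(u,v)=\sum_{k,l}b_{kl}P(y_l,y_k)+O(2^{-\vartheta j}\delta),\qquad\sum_{k,l}|b_{kl}|\le N^{2k_0+1}\delta .
\end{equation}
The coefficients $b_{kl}=\frac12B(a_k,a_l)$ do not depend on $f,f'$.

Take $k_0$ to be a positive integer, put $k_1=2k_0+3$, and define
\[
\lambda_0=N^{-8k_1},\qquad\ell=\lambda_0^2,\qquad\tau=N^{-12k_1-2}\ell^{3n}.
\]
Let $\lambda=0$ if $n$ is odd, and $\lambda=\lambda_0$ if $n$ is even. Let $J$ be the integer, a fixed multiple of $j$, such that $j^{-J}=N^{-4k_1}\tau\lambda_0$. By increasing $j_0$, we can bound any factor $j^CC^J$ by $N$.

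\medskip\noindent{\bf The common absorbers.}
Let $\G\phi$ be the trace on the disc of the reference solution with zero data on the new mouth and source $\phi$ in the Robin condition. The operator $\G$ is uniformly bounded on $L^2$. Near $0$, its kernel is $E(x-y)$ plus a function which is tame in $x$, uniformly in $y$. Here
\[
E(x)=c_n\int_0^\infty e^{-\lambda t}\,t\,(t^2+|x|^2)^{-n/2}\,dt
\]
is the half-space kernel, with symbol $(|\xi|+\lambda)^{-1}$. To see this, subtract the half-space Robin function, cut off at a fixed distance: the remainder has bounded sources, supported away from $0$.

If $n$ is odd, then $E=c_1|x|^{2-n}$. If $n$ is even, then $n\ge4$, and the inequality $|e^{-t}-1+t|\le t^{3/2}$ gives
\[
E(x)=c_1|x|^{2-n}-c_2\lambda|x|^{3-n}+O(\lambda^{3/2}|x|^{7/2-n}).
\]
Here $c_1,c_2>0$. In both cases $E$ contains an odd power of $|x|$.

Let $\theta_\ell\ge0$ be an even mollifier of radius $\ell$. Define
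\[
g=\tau\sum_k\theta_\ell(\cdot-y_k),\qquad Y=uv-v\,\G(gu)-u\,\G(gv),\qquad\Pi=\theta_\ell*Y .
\]
At points near $0$ whose distance from the grid is at least $j^{-3}$,
\[
\Pi(x)=\text{(a tame function)}-\tau\sum_kE(x-y_k)P(x,y_k)+O(j^C\tau\ell).
\]
Fix $k$ and a unit vector $e$. Let $n'$ be the even one of $n-1$ and $n-2$. For real $t$ with $j^{-3}\le|t|\le2j^{-3}$, we obtain
\begin{equation}\label{jump}
t^{n'}\Pi(y_k+te)=F(t)+\kappa|t|\,P(y_k+te,y_k)+O(j^C\tau\lambda_0^{3/2}).
\end{equation}
Here $F$ is holomorphic and bounded by $j^C$ for $|t|\le j^{-2}/4$. The constant $\kappa$ is $-c_1\tau$ for odd $n$ and $c_2\tau\lambda_0$ for even $n$.

\medskip\noindent{\bf Reading off the jump.}
Let $L_i^\pm$ be the coefficient of $t^i$ in the polynomial which interpolates a function at the nodes $\pm j^{-3}(1+m/J)$, $0\le m\le J$. By Lagrange's formula, the absolute values of the weights of $L_i^\pm$ sum to at most $C^Jj^{3i}$. Hence, on functions with the properties of $F$, the functional $L_i^\pm$ gives the $i$-th Taylor coefficient at $0$ with error at most $j^{C+3i}(C/j)^J$.

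Apply $(L_{i+1}^+-L_{i+1}^-)/(2\kappa)$ to \eqref{jump}, for $0\le i\le k_1j$. The Taylor coefficients of $F$ cancel. We get the $i$-th Taylor coefficient of $t\mapsto P(y_k+te,y_k)$, with error at most
\[
j^CC^JN^{3k_1}\Big(\lambda_0^{1/2}+\frac{j^{-J}}{\tau\lambda_0}\Big)=2j^CC^JN^{-k_1}.
\]
Choose $e$ so that $y_l=y_k+te$ with $0\le t\le C/j$, and sum the Taylor series up to order $k_1j$. Since $P$ is tame, the remainder is $O((C/j)^{k_1j})$. Therefore $P(y_l,y_k)$ equals a linear combination of values of $\Pi$, up to $O(N^{1-k_1})$. The absolute values of the coefficients sum to at most $N^{11k_1+1}/\tau$.

Insert this in \eqref{grid}. We find points $x_m$ and real numbers $h_m$, independent of $f,f'$, such that
\begin{equation}\label{cancel}
B(u,v)+\sum_mh_m\Pi(x_m)=O(2^{-\vartheta j}\delta),\qquad\sum_m|h_m|\le N^{12k_1}\delta/\tau .
\end{equation}

\medskip\noindent{\bf The two impedances.}
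Let $h^\pm=\sum_m\max\{\pm h_m,0\}\,\theta_\ell(\cdot-x_m)$. Prolong the first dead end with impedance $\lambda\chi+g+h^+$, and the second with impedance $\lambda\chi+g+h^-$. The Lipschitz norms of $g$ and $h^\pm$ are at most
\[
\bar g=C\tau\ell^{-n},\qquad\bar h=CN^{12k_1}\ell^{-n}\delta/\tau .
\]
By the choice of $\tau$, we have $\bar g\le CN^{-2}$ and $\bar h\bar g^2\le CN^{-2}\delta$. Choose $k_*$ so large that $\delta\le N^{-k_*}$ implies $\delta+\bar h\le N^{-2}$ and $\bar h^2\le N^{-2}\delta$. Both impedances then have Lipschitz norm at most $N^{-1}$.

Let $u_1,u_2$ be the potentials of the two prolonged dead ends, with data $f,f'$. On the segment $0<x_n<3$, the old dead ends enter the variational problems only through $B_1$ and $B_2$. These problems are uniformly coercive. The resolvent identity shows that $u_1-u$ and $u_2-v$ are $O(\bar g+\bar h+\delta)$ in $H^1$. It also gives, in $L^2$ of the disc,
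\[
u_1=u-\G(gu)+O(\bar g^2+\bar h),\qquad u_2=v-\G(gv)+O(\bar g^2+\bar h+\delta).
\]
Arguing as for \eqref{glue}, we conclude that
\begin{align*}
(B_1'-B_2')(f,f')&=B(u_1,u_2)+\int(h^+-h^-)u_1u_2\\
&=B(u,v)+\int(h^+-h^-)Y+O(N^{-2}\delta).
\end{align*}
The last integral equals $\sum_mh_m\Pi(x_m)$. By \eqref{cancel}, $\|B_1'-B_2'\|\le C2^{-\vartheta j}\delta\le e^{-cj}\delta$ for $j\ge j_0$. \qed

\begin{thebibliography}{99}
\small
\bibitem{Al} G. Alessandrini, Examples of instability in inverse boundary-value problems, \emph{Inverse Problems} 13 (1997), 887--897.
\bibitem{ADV} G. Alessandrini, A. Diaz Valenzuela, Unique determination of multiple cracks by two measurements, \emph{SIAM J. Control Optim.} 34 (1996), 913--921.
\bibitem{ADB} G. Alessandrini, E. DiBenedetto, Determining 2-dimensional cracks in 3-dimensional bodies: uniqueness and stability, \emph{Indiana Univ. Math. J.} 46 (1997), 1--82.
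\bibitem{ADC} G. Alessandrini, M. Di Cristo, Stable determination of an inclusion by boundary measurements, \emph{SIAM J. Math. Anal.} 37 (2005), 200--217.
\bibitem{ARRV} G. Alessandrini, L. Rondi, E. Rosset, S. Vessella, The stability for the Cauchy problem for elliptic equations, \emph{Inverse Problems} 25 (2009), 123004.
\bibitem{AS} G. Alessandrini, E. Sincich, Cracks with impedance, stable determination from boundary data, arXiv:1207.5996.
\bibitem{Ba} V. Bacchelli, Uniqueness for the determination of unknown boundary and impedance with the homogeneous Robin condition, \emph{Inverse Problems} 25 (2009), 015004.
\bibitem{BU} G. Bal, G. Uhlmann, Reconstruction of coefficients in scalar second-order elliptic equations from knowledge of their solutions, \emph{Comm. Pure Appl. Math.} 66 (2013), 1629--1652.
\bibitem{DR} M. Di Cristo, L. Rondi, Examples of exponential instability for elliptic inverse problems, arXiv:math/0303126.
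\bibitem{Di} Y. Ding, An existence theorem of harmonic functions with polynomial growth, \emph{Proc. Amer. Math. Soc.} 132 (2004), 543--551.
\bibitem{E} M. Eller, Identification of cracks in three-dimensional bodies by many boundary measurements, \emph{Inverse Problems} 12 (1996), 395--408.
\bibitem{FV} A. Friedman, M. Vogelius, Determining cracks by boundary measurements, \emph{Indiana Univ. Math. J.} 38 (1989), 527--556.
\bibitem{GV} H. Garde, M. Vogelius, Reconstruction of cracks in Calder\'on's inverse conductivity problem using energy comparisons, arXiv:2305.06870.
\bibitem{Ha} B. Harrach, Uniqueness and Lipschitz stability in electrical impedance tomography with finitely many electrodes, \emph{Inverse Problems} 35 (2019), 024005.
\bibitem{Is} V. Isakov, On uniqueness of recovery of a discontinuous conductivity coefficient, \emph{Comm. Pure Appl. Math.} 41 (1988), 865--877.
\bibitem{Ma} N. Mandache, Exponential instability in an inverse problem for the Schr\"odinger equation, \emph{Inverse Problems} 17 (2001), 1435--1444.
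\bibitem{Ro} L. Rondi, Optimal stability of reconstruction of plane Lipschitz cracks, \emph{SIAM J. Math. Anal.} 36 (2005), 1282--1292.
\bibitem{Si1} L. Simon, Asymptotics for a class of non-linear evolution equations, with applications to geometric problems, \emph{Ann. of Math.} 118 (1983), 525--571.
\bibitem{Si2} L. Simon, Schauder estimates by scaling, \emph{Calc. Var. Partial Differential Equations} 5 (1997), 391--407.
\end{thebibliography}

\end{document}
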